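\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finitely generated pseudofinite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabbagh asked whether a finitely generated model of the first-order theory of
finite groups must be finite. We show that the corresponding statement fails
for semigroups and for inverse semigroups: each class has continuum many
infinite pseudofinite members on two generators. Some of these have decidable
theory, and there is also a three-generator pseudofinite semigroup that
contains the additive group of the rationals.

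On the other hand, a finitely generated pseudofinite semigroup is finite if it
is linear, or if its rational semigroup algebra satisfies a polynomial
identity. It follows that the least Gelfand--Kirillov dimension of an infinite
example is exactly $2$. The question for groups is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

A structure is \emph{pseudofinite} if each first-order sentence that it
satisfies has a finite model; equivalently, if it is elementarily equivalent to
an ultraproduct of finite structures. We count finite structures as
pseudofinite. Pseudofiniteness is hard to reconcile with finite generation. In
a pseudofinite structure every definable injection of a set into itself is
onto, and every non-empty definable partial order has a maximal element. If the
structure is finitely generated, all the elements produced by such principles
have to be words in the generators.

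Sabbagh asked whether every finitely generated pseudofinite group is finite
(see \cite{OP}, \S 3, and \cite{M} for background). This is so for abelian
groups (Sabbagh) and soluble groups (Kh\'{e}lif), see \cite{OP}; for groups of
finite Pr\"{u}fer rank \cite{P}; and under various chain conditions on
centralizers, see \cite{HK}. Here we answer the question for semigroups, where
the outcome is the opposite.

\begin{theorem}\label{thm:semi}
There are $2^{\aleph_{0}}$ infinite pseudofinite semigroups on two generators,
no two of them elementarily equivalent. They may be taken to be residually
finite and to satisfy the law $x^{3}=0$.
\end{theorem}

One may adjoin an identity to obtain monoids. The phenomenon persists among
\emph{inverse} semigroups, which stand to partial bijections as groups stand to
bijections.

\begin{theorem}\label{thm:inv}
There are $2^{\aleph_{0}}$ infinite pseudofinite inverse semigroups, each
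generated by two elements and their inverses, no two of them elementarily
equivalent. They may be taken to be residually finite and to satisfy the law
$x^{3}=x^{4}$.
\end{theorem}

The construction can be made effective; in \S \ref{sec:dec} we prove

\begin{theorem}\label{thm:dec}
There are an infinite finitely generated pseudofinite semigroup, and an
infinite finitely generated pseudofinite inverse semigroup, whose first-order
theories are decidable.
\end{theorem}

All these examples are periodic, but periodicity is not forced
(\S \ref{sec:Q}):

\begin{theorem}\label{thm:Q}
There is a pseudofinite semigroup on three generators that contains a subgroup
isomorphic to $(\Q,+)$.
\end{theorem}

We are not aware of an earlier treatment of Sabbagh's question for semigroups.
For the much weaker property of local embeddability into finite semigroups,
which involves only universal sentences, see \cite{K}. (The `pseudo-finite
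semigroups' of \cite{GMQR} are defined by an unrelated condition on right
congruences.)

For some familiar classes of semigroups the answer is positive
(\S \ref{sec:fin}):

\begin{theorem}\label{thm:fin}
A finitely generated pseudofinite semigroup $S$ is finite in each of the
following cases:

\emph{(i)} $S$ is a semigroup of matrices over a field;

\emph{(ii)} the algebra $\Q[S]$ satisfies a polynomial identity, for example if
$S$ is commutative.
\end{theorem}

This tells us how small an infinite example can be. Write $\gamma_{S}(n)$ for
the number of elements of $S$ that are products of at most $n$ members of a
given finite generating set. The \emph{Gelfand--Kirillov dimension} of $S$ is
$\limsup\log\gamma_{S}(n)/\log n$.

\begin{corollary}\label{cor:growth}
An infinite finitely generated pseudofinite semigroup has Gelfand--Kirillov
dimension at least $2$, and this value is attained. Indeed, if
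$f:\N\rightarrow[1,\infty)$ is non-decreasing and unbounded, the semigroups in
Theorem \ref{thm:semi} may be chosen so that $\gamma_{S}(n)\leq1+6n^{2}f(n)$
for all $n$.
\end{corollary}

The examples all come from one result about sets of words. Let $A$ be a finite
alphabet, and write $\eps$ for the empty word. By a \emph{language} we always
mean a non-empty subset $L$ of $A^{\ast}$ that is \emph{closed under taking
factors} (contiguous subwords). We regard $L$ as a structure with the single
ternary relation $xy=z$, and we write $L(n)$ for the set of words in $L$ of
length at most $n$.

The language of all factors of an infinite word is never pseudofinite, because
each of its words is a proper prefix of another. Instead we shall assemble a
language from finite portions of many languages that are almost disjoint. A
\emph{splitting family} is a family of infinite languages $\Lambda_{v}$,
indexed by the nodes $v\in\{0,1\}^{\ast}$ of the binary tree with root
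$\varnothing$, such that for every $v$
\begin{equation}
\Lambda_{v}=\Lambda_{v0}\cup\Lambda_{v1},\qquad
\Lambda_{v0}\cap\Lambda_{v1}\text{ is finite.}\label{split}
\end{equation}

\begin{theorem}\label{thm:lang}
Let $(\Lambda_{v})$ be a splitting family. There exist an infinite language $L$
with $\Lambda_{\varnothing}(1)\subseteq L\subseteq\Lambda_{\varnothing}$, and
finite languages $L_{0},L_{1},\ldots$, such that each word of $L$ lies in
$L_{s}$ for all large $s$, and
\begin{equation}
L\models\varphi(\mathbf{c})\quad\Longleftrightarrow\quad
L_{s}\models\varphi(\mathbf{c})\text{ for all large }s\label{limit}
\end{equation}
for every formula $\varphi$ and every tuple $\mathbf{c}$ in $L$. In particular
$L$ is pseudofinite.
\end{theorem}

The proof, in \S \ref{sec:lang}, needs no information about the theories of the
languages $\Lambda_{v}$. At a given quantifier rank only boundedly many
witnesses are required, so after splitting often enough we find a piece that
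none of them needs. The other pieces are then fixed at a finite size, and the
construction continues inside the unused one. A suitable splitting family is
exhibited in \S \ref{sec:words}, and the semigroups are constructed in
\S \ref{sec:semi}.

\bigskip

\textbf{The case of groups.} We do not answer Sabbagh's original question. Our
method relies on the fact that a union of languages is a language, so that each
element lives in a single piece. In a group or a ring one can multiply or add
elements taken from all the pieces, and the argument breaks down.

\bigskip

The standard results that we quote are stated in the Appendix, and are referred
to as (A1)--(A5).

\section{Pseudofinite languages\label{sec:lang}}

Let $K$ and $K^{\prime}$ be languages containing a finite set $F$, and let
$\mathbf{x}$, $\mathbf{x}^{\prime}$ be tuples of the same length in $K$,
$K^{\prime}$ respectively. We write
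\[
(K,\mathbf{x})\equiv_{k}^{F}(K^{\prime},\mathbf{x}^{\prime})
\]
if $\mathbf{x}$ and $\mathbf{x}^{\prime}$ satisfy the same formulae of
quantifier rank at most $k$ with parameters in $F$. For given $k$, $F$ and
length of tuple, this equivalence relation has finitely many classes, and it is
described by the Ehrenfeucht--Fra\"{\i}ss\'{e} game (A1).

The first lemma is a composition principle of the usual Feferman--Vaught kind.

\begin{lemma}\label{glue}
Let $K,K^{\prime},H$ be languages and let $F\subseteq K\cap K^{\prime}$ be a
finite set containing both $K\cap H$ and $K^{\prime}\cap H$. If
$(K,\mathbf{x})\equiv_{k}^{F}(K^{\prime},\mathbf{x}^{\prime})$ then
\[
(K\cup H,\mathbf{x})\equiv_{k}^{F}(K^{\prime}\cup H,\mathbf{x}^{\prime}).
\]
\end{lemma}

\begin{proof}
The set $K\cup H$ is the disjoint union of $K$ and $H\smallsetminus F$, and
likewise with $K^{\prime}$ in place of $K$. The second player answers moves in
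$K$ or $K^{\prime}$ according to her given winning strategy, and copies moves
in $H\smallsetminus F$. After $k$ rounds this yields an injective partial map
$\pi$ that sends $\mathbf{x}$ to $\mathbf{x}^{\prime}$, fixes $F$ pointwise,
restricts to a partial isomorphism from $K$ to $K^{\prime}$, and fixes each
element of $H$ in its domain.

Suppose that $xy=z$, where $x,y,z$ lie in the domain of $\pi$. As $x$ and $y$
are factors of $z$, either all three words lie in $K$ or all three lie in $H$.
In both cases $\pi(x)\pi(y)=\pi(z)$. The same applies to $\pi^{-1}$, so $\pi$
is a partial isomorphism.
\end{proof}

Now fix a splitting family $(\Lambda_{v})$. A \emph{state} is a triple
$(U,v,I)$, where $U\subseteq\Lambda_{\varnothing}$ is a finite language, $v$ is
a node and $I$ is an infinite subset of $\N$. With it we associate the finite
languages
\[
K_{n}=U\cup\Lambda_{v}(n)\qquad(n\in I).
\]

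\begin{lemma}\label{step}
Let $(U,v,I)$ be a state and let $k\in\N$. There is a state
$(U^{\prime},v^{\prime},I^{\prime})$ with $U\subseteq U^{\prime}$ and
$I^{\prime}\subseteq I$, whose associated languages $K_{n}^{\prime}$ have the
following properties.

\emph{(i)} The languages $K_{n}$ and $K_{n}^{\prime}$, for $n\in I^{\prime}$,
all lie in one $\equiv_{k+1}^{U}$-class.

\emph{(ii)} If $n\in I^{\prime}$ and $y\in K_{n}^{\prime}$, then
$(K_{n}^{\prime},y)\equiv_{k}^{U}(K_{n}^{\prime},z)$ for some $z\in U^{\prime}$.

\emph{(iii)} $U^{\prime}$ contains $\Lambda_{w}(k)$ for some node $w$.
\end{lemma}

\begin{proof}
Let $r\geq1$ be an upper bound for the number of $\equiv_{k}^{U}$-classes of
pairs $(K,x)$ with $x\in K$. Choose $h$ with $2^{h}>r$ and put
$D=v\{0,1\}^{h}$. By (\ref{split}), $\Lambda_{v}$ is the union of the
$\Lambda_{u}$ with $u\in D$, and
\[
F=U\cup\bigcup_{u,w\in D,\ u\neq w}(\Lambda_{u}\cap\Lambda_{w})
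\]
is a finite language. Discarding finitely many members of $I$, we may assume
that each $n\in I$ is at least $k$ and at least the length of every word in
$F$. For $u\in D$ and $n\in I$ put
\[
B_{u,n}=F\cup\bigcup_{w\in D\smallsetminus\{u\}}\Lambda_{w}(n).
\]
Then
\begin{equation}
K_{n}=B_{u,n}\cup\Lambda_{u}(n),\qquad
B_{u,n}\cap\Lambda_{u}\subseteq F\subseteq B_{u,n}.\label{decomp}
\end{equation}

For each $n\in I$ choose an $r$-tuple $\mathbf{x}_{n}=(x_{n,1},\ldots,x_{n,r})$
in $K_{n}$ that is \emph{representative}, in the sense that every $x\in K_{n}$
satisfies $(K_{n},x)\equiv_{k}^{U}(K_{n},x_{n,i})$ for some $i$. To each entry
$x_{n,i}$ outside $U$ assign one node $w\in D$ with $x_{n,i}\in\Lambda_{w}$. As
$|D|>r$, some node $u_{n}\in D$ is not assigned to any entry, and then
$\mathbf{x}_{n}$ lies in $B_{u_{n},n}$.

By the pigeonhole principle there is an infinite set $I^{\prime}\subseteq I$ on
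which the following three things are constant:
\begin{equation}
u_{n}=u,\qquad\text{the }\equiv_{k+1}^{F}\text{-class of }
(B_{u,n},\mathbf{x}_{n}),\qquad
\text{the }\equiv_{k+1}^{U}\text{-class of }K_{n}.\label{data}
\end{equation}
Let $m$ be the least element of $I^{\prime}$, and set $U^{\prime}=B_{u,m}$ and
$v^{\prime}=u$. Then (iii) holds because $m\geq k$ and $|D|\geq2$.

Let $n\in I^{\prime}$. We have $K_{n}^{\prime}=B_{u,m}\cup\Lambda_{u}(n)$, so
(\ref{decomp}) and Lemma \ref{glue}, with $H=\Lambda_{u}(n)$, give
\begin{equation}
(K_{n},\mathbf{x}_{n})\equiv_{k+1}^{F}(K_{n}^{\prime},\mathbf{x}_{m}).
\label{swap}
\end{equation}
Since $U\subseteq F$, this and (\ref{data}) imply (i). Given
$y\in K_{n}^{\prime}$, (\ref{swap}) provides $x\in K_{n}$ with
$(K_{n}^{\prime},y)\equiv_{k}^{U}(K_{n},x)$. For a suitable $i$ we then have
\[
(K_{n}^{\prime},y)\equiv_{k}^{U}(K_{n},x_{n,i})\equiv_{k}^{U}
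(K_{n}^{\prime},x_{m,i}),
\]
using (\ref{swap}) again. As $x_{m,i}\in U^{\prime}$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lang}]
Start with the state
$(U_{0},v_{0},I_{0})=(\Lambda_{\varnothing}(1),\varnothing,\N)$, and obtain
$(U_{s+1},v_{s+1},I_{s+1})$ from $(U_{s},v_{s},I_{s})$ by applying Lemma
\ref{step} with $k=s$. Let $n_{s}$ be the least element of $I_{s+1}$, and put
\[
L_{s}=U_{s}\cup\Lambda_{v_{s}}(n_{s}),\qquad L=\bigcup_{s}U_{s}.
\]
An infinite language contains words of every length, so $L$ is infinite by part
(iii) of the lemma. Both $n_{s}$ and $n_{s+1}$ lie in $I_{s+1}$, so part (i)
gives $L_{s+1}\equiv_{s+1}^{U_{s}}L_{s}$. Hence
\begin{equation}
L_{t}\equiv_{s}^{U_{s}}L_{s}\qquad\text{for all }t\geq s.\label{stable}
\end{equation}
Thus for each formula $\varphi$ and each tuple $\mathbf{c}$ in $L$, the truth
value of $\varphi(\mathbf{c})$ in $L_{s}$ is eventually constant.

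We now prove (\ref{limit}) by induction on $\varphi$. It is clear for atomic
formulae, and it passes to conjunctions. By the preceding remark it also passes
to negations. Let $\varphi(\mathbf{c})$ be $\exists y\,\psi(\mathbf{c},y)$. If
this holds in $L$, with witness $d$, then by induction $\psi(\mathbf{c},d)$
holds in $L_{s}$ for all large $s$.

Conversely, suppose that $\varphi(\mathbf{c})$ holds in $L_{s}$ for all large
$s$. Take $s$ so large that $\mathbf{c}$ lies in $U_{s}$, the rank of $\psi$ is
at most $s$, and $L_{s+1}\models\varphi(\mathbf{c})$. By part (ii) of the lemma
there exists $d\in U_{s+1}$ such that $L_{s+1}\models\psi(\mathbf{c},d)$. By
(\ref{stable}), $L_{t}\models\psi(\mathbf{c},d)$ for all $t\geq s+1$, and the
inductive hypothesis gives $L\models\psi(\mathbf{c},d)$.
\end{proof}

\section{A splitting family of cube-free words\label{sec:words}}

From now on $A=\{a,b\}$, and we put $\overline{a}=b$, $\overline{b}=a$. For a
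sequence $\theta=(\theta_{0},\theta_{1},\ldots)$ of letters, define an infinite
word $W_{\theta}=W_{\theta}[1]W_{\theta}[2]\ldots$ by
\[
W_{\theta}[3^{j}m]=\left\{
\begin{array}{ll}
\theta_{j} & \text{if }m\equiv1\pmod 3,\\[2pt]
\overline{\theta_{j}} & \text{if }m\equiv2\pmod 3.
\end{array}
\right.
\]
Note that $W_{\theta}[3i]=W_{\sigma\theta}[i]$, where
$\sigma\theta=(\theta_{1},\theta_{2},\ldots)$. These are Toeplitz words in the
sense of \cite{JK}. Their properties are well known (cf. \cite{FS}), but the
ones we need are quickly proved.

\begin{lemma}\label{toeplitz}
\emph{(i)} $W_{\theta}$ has no factor $u^{3}$ with $u\neq\eps$.

\emph{(ii)} If $W_{\theta}$ and $W_{\eta}$ have a common factor of length
$3^{j+2}$, then $\theta_{i}=\eta_{i}$ for all $i\leq j$.

\emph{(iii)} Fix $\theta_{0},\ldots,\theta_{j-1}$ and $\ell\leq3^{j}$. As the
remaining terms of $\theta$ vary, the words $W_{\theta}$ have altogether at
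most $2\cdot3^{j}$ factors of length $\ell$.
\end{lemma}

\begin{proof}
(i) Suppose that $u^{3}$ occurs, where $|u|=3^{j}m$ and $3\nmid m$. The first
copy of $u$ covers a position of the form $3^{j}t$, and the letters in
positions $3^{j}t$, $3^{j}(t+m)$, $3^{j}(t+2m)$ are equal. But one of $t$,
$t+m$, $t+2m$ is congruent to $1$ and another to $2$ modulo $3$, a
contradiction.

(ii) Let $w$ be a factor of $W_{\theta}$ of length $3^{j+2}$, and divide its
positions into three residue classes modulo $3$. On two of them $w$ is
constant. The third comes from the multiples of $3$, and carries a factor
$w^{\prime}$ of $W_{\sigma\theta}$ of length $3^{j+1}$, which is not constant
by (i). So this class can be recognized from $w$ alone. Hence $w$ determines
both $w^{\prime}$ and $\theta_{0}$, the letter on the next residue class. If
$w$ is also a factor of $W_{\eta}$, then $\theta_{0}=\eta_{0}$ and $w^{\prime}$
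is a factor of $W_{\sigma\eta}$. The result follows by induction on $j$.

(iii) An interval of length $\ell$ contains at most one multiple of $3^{j}$.
The factor it carries is determined by its starting point modulo $3^{j}$ and
the letter at that multiple, if there is one.
\end{proof}

Let $J=\{j_{1}<j_{2}<\ldots\}$ be an infinite subset of $\N$, and let
$\xi:\N\smallsetminus J\rightarrow A$ be any function. Identify $0,1$ with
$a,b$. For a node $v=v_{1}\ldots v_{h}$, let $\Lambda_{v}=\Lambda_{v}^{J,\xi}$
be the set of all factors of the words $W_{\theta}$ such that
\[
\theta\text{ extends }\xi,\qquad\theta_{j_{i}}=v_{i}\quad(1\leq i\leq h).
\]
Lemma \ref{toeplitz}(i) and (ii) give

\begin{corollary}\label{family}
$(\Lambda_{v}^{J,\xi})$ is a splitting family, and its languages consist of
cube-free words and contain both letters. If $\xi\neq\xi^{\prime}$ then
$\Lambda_{\varnothing}^{J,\xi}\cap\Lambda_{\varnothing}^{J,\xi^{\prime}}$ is
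finite.
\end{corollary}

\section{From languages to semigroups\label{sec:semi}}

Let $K$ be a language with $A\subseteq K\neq A^{\ast}$. We attach two
semigroups to $K$, both by classical constructions.

\subsection*{The semigroup $S(K)$}

This is the Rees quotient of the free semigroup on $A$ by the ideal of words
outside $K$, as in \cite{MH}. Its elements are the non-empty words of $K$ and a
zero. The product of two words is their concatenation if that lies in $K$, and
is $0$ otherwise.

\subsection*{The inverse semigroup $I(K)$}

By Munn's theorem \cite{Mu}, the elements of the free inverse semigroup on $A$
correspond to the finite subtrees of the Cayley graph of the free group, taken
up to translation, that have at least one edge and are marked with an initial
and a terminal vertex. Two such trees are multiplied by placing the initial
vertex of the second at the terminal vertex of the first and taking the union.
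The trees that are \emph{not} directed paths labelled by a word of $K$ form an
ideal. Let $I(K)$ be the Rees quotient by this ideal. It is an inverse
semigroup generated by $a,b,a^{-1},b^{-1}$, essentially one of Kellendonk's
tiling semigroups (see \cite{L}, Chapter 9).

A non-zero element of $I(K)$ may be written as a triple $(u,p,q)$, where
$\eps\neq u\in K$ is its \emph{underlying word} and $p,q$ are prefixes of $u$
that locate the marked vertices. We have
\begin{equation}
(u,p,q)(u^{\prime},p^{\prime},q^{\prime})=(w,xp,x^{\prime}q^{\prime})
\label{munn}
\end{equation}
if there are words $w,x,y,x^{\prime},y^{\prime}\in K$ such that
\[
w=xuy=x^{\prime}u^{\prime}y^{\prime},\qquad xq=x^{\prime}p^{\prime},\qquad
\eps\in\{x,x^{\prime}\},\qquad\eps\in\{y,y^{\prime}\};
\]
otherwise the product is $0$.

\subsection*{Interpreting the semigroups in $K$}

\begin{lemma}\label{transfer}
For each sentence $\varphi$ about semigroups one can compute sentences
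$\varphi^{S}$ and $\varphi^{I}$ such that, for every $K$ as above,
\[
S(K)\models\varphi\Longleftrightarrow K\models\varphi^{S},\qquad
I(K)\models\varphi\Longleftrightarrow K\models\varphi^{I}.
\]
\end{lemma}

\begin{proof}
The empty word is defined in $K$ by $xx=x$. Represent the zero of $S(K)$ by
$\eps$, and that of $I(K)$ by $(\eps,\eps,\eps)$. Both multiplication rules are
then first-order over $K$, by formulae independent of $K$. In the case of
(\ref{munn}), this is because all the concatenations involved are factors of
$w$, and so lie in $K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:semi} and \ref{thm:inv}]
Fix an infinite set $J\subseteq\N$ with infinite complement. For each $\xi$,
apply Theorem \ref{thm:lang} to the family $(\Lambda_{v}^{J,\xi})$, to obtain
an infinite language $L=L^{\xi}$ and finite languages $L_{s}$. By Lemma
\ref{transfer}, a sentence true in $S(L)$ is true in the finite semigroup
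$S(L_{s})$ for all large $s$, and similarly for $I(L)$. So $S(L)$ and $I(L)$
are infinite, finitely generated and pseudofinite.

They are residually finite, since their elements are separated by the quotient
maps onto $S(L(n))$ and $I(L(n))$. As $L$ contains no non-empty cubes, $S(L)$
satisfies $x^{3}=0$. Let $x=(u,p,q)\in I(L)$. If $p=q$ then $x$ is idempotent.
Otherwise the tree of $x^{3}$ in the free inverse semigroup contains a directed
path labelled $w^{3}$, where $w$ is the word between the marked vertices of
$x$, and so $x^{3}=0$ in $I(L)$. In either case $x^{3}=x^{4}$.

It remains to count theories. By Corollary \ref{family}, the $2^{\aleph_{0}}$
languages $L^{\xi}$ are distinct. One recovers $L$ from $S(L)$ or $I(L)$
together with the pair $(a,b)$, by asking which words have non-zero value. So
each isomorphism type arises from only countably many $\xi$, and it suffices to
show that elementarily equivalent members of either family are isomorphic.

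In a semigroup $S$, write $x\leq y$ for $x\in S^{1}yS^{1}$. This is a definable
preorder. For non-zero elements of $S(L)$ or $I(L)$, $x\leq y$ implies that the
underlying word of $y$ is a factor of that of $x$. Every element lies below $a$
or $b$, and in $I(L)$ the four elements $a,a^{-1},aa^{-1},a^{-1}a$ with
underlying word $a$ are equivalent, as are those with underlying word $b$.
Hence the maximal elements are exactly those whose underlying word is a letter.
They form a finite generating set, defined by a fixed formula without
parameters.

Suppose then that $S\equiv S^{\prime}$, with sets of maximal elements $X$ and
$X^{\prime}$. Some bijection $X\rightarrow X^{\prime}$ preserves all equations
and inequations between words in these elements: otherwise each of the finitely
many bijections would violate one of them, and together these would give a
sentence distinguishing $S$ from $S^{\prime}$. Such a bijection extends to an
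isomorphism.
\end{proof}

\textbf{Remark.} There are also examples of exponential growth. Take an
alphabet of four letters mapping two-to-one onto $\{a,b\}$, and replace each
$\Lambda_{v}$ by its inverse image. This is again a splitting family of
cube-free languages. By Lemma \ref{step}(iii), the resulting language has at
least $2^{\ell}$ words of each length $\ell$.

\section{Decidability\label{sec:dec}}

Here we prove Theorem \ref{thm:dec}. Take $J=\N$ in \S \ref{sec:words}, so that
$\Lambda_{v}$ consists of the factors of all $W_{\theta}$ such that $\theta$
begins with $v$. We show that the construction of \S \ref{sec:lang} can be
carried out by an algorithm, using the decidable structure
$\mathcal{B}=(\N,+,V_{3})$ of (A2).

For $t\in\N$ define a sequence $\theta(t)$ by letting $\theta(t)_{j}$ be $a$ if
the coefficient of $3^{j}$ in the ternary expansion of $t$ is zero, and $b$
otherwise. The letter $W_{\theta(t)}[i]$ is determined by the digits of $t$ and
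of $i$ at the place $V_{3}(i)$, so it is a definable function of $(t,i)$ in
$\mathcal{B}$. Let the triple $(t,i,\ell)$ encode the word
\[
W_{\theta(t)}[i+1]\ldots W_{\theta(t)}[i+\ell].
\]
Each occurrence of a factor in $W_{\theta}$ involves only finitely many terms
of $\theta$. So the words of $\Lambda_{v}$ are exactly those having a code in
which $\theta(t)$ begins with $v$. Equality and concatenation of encoded words
are definable in $\mathcal{B}$, by comparing letters, and so is the set of
codes of any particular word. It follows that for a given state, the languages
$K_{n}$ and $B_{u,n}$ in the proof of Lemma \ref{step} are interpreted in
$\mathcal{B}$, uniformly in $n$, by formulae that we can compute. The finite
set $F$ in that proof can be computed too, since Lemma \ref{toeplitz}(ii)
bounds the lengths of its words.

Suppose inductively that we have a formula defining $I$ in $\mathcal{B}$. By
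(A1) we can compute a bound $r$, and a finite list of candidates for the data
(\ref{data}), each given by a node and two formulae. For each candidate,
consider the set of those $n\in I$ (above the initial bound) for which some
representative tuple lying in $B_{u,n}$ yields these data. Being representative
is a first-order property of a tuple in $K_{n}$, by (A1), so this set is
definable in $\mathcal{B}$, and we can decide whether it is infinite. At least
one of these sets is infinite; take the first such as $I^{\prime}$. Then $m$,
$U^{\prime}$ and $v^{\prime}$ can be computed.

Thus the sequence of finite languages $L_{s}$ is computable. By (\ref{limit})
and (\ref{stable}), a sentence of quantifier rank $s$ holds in $L$ if and only
if it holds in $L_{s}$. So the theory of $L$ is decidable, and by Lemma
\ref{transfer} so are the theories of $S(L)$ and $I(L)$. \qed

\section{Elements of infinite order\label{sec:Q}}

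For Theorem \ref{thm:Q} we extend $S(L)$ by a Rees matrix semigroup. Let $K$ be
a language as in \S \ref{sec:semi}, $H$ an abelian group and
$\lambda:K\rightarrow H$ a function with $\lambda(\eps)=0$. On the disjoint
union
\[
T(K,H,\lambda)=S(K)\cup(K\times H\times K)
\]
extend the multiplication of $S(K)$ by the rules
\begin{align*}
w\cdot(y,h,x)&=(wy,h,x)&&\text{if }wy\in K,\\
(y,h,x)\cdot w&=(y,h,xw)&&\text{if }xw\in K,\\
(y,h,x)\cdot(y^{\prime},h^{\prime},x^{\prime})
&=(y,\,h+\lambda(xy^{\prime})+h^{\prime},\,x^{\prime})
&&\text{if }xy^{\prime}\in K,
\end{align*}
all other new products being $0$. Since $K$ is closed under factors, a product
of three non-zero elements is non-zero exactly when the final concatenated
words lie in $K$, whichever way it is bracketed, and the two values then agree.
So $T(K,H,\lambda)$ is a semigroup. It is interpreted in the two-sorted
structure $(K,H,\lambda)$ by fixed formulae.

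Let $L$ and $L_{s}$ be as in \S \ref{sec:semi}. Enumerate $A^{\ast}$ as
$w_{0}=\eps,w_{1},w_{2},\ldots$ in such a way that $w_{j}\in L$ for infinitely
many even $j$ and for infinitely many odd $j$. Define
$\lambda:A^{\ast}\rightarrow\Q$ by
\[
\lambda(w_{0})=0,\qquad\lambda(w_{j})=(-1)^{j}/j!\quad(j\geq1).
\]
Every rational number is a positive integer multiple of some element of
$\lambda(L)$. In $T=T(L,\Q,\lambda)$ put $e=(\eps,0,\eps)$. Then
$ewe=(\eps,\lambda(w),\eps)$ for each non-empty $w\in L$, and it follows that
$T$ is generated by $a$, $b$ and $e$. The elements $(\eps,h,\eps)$ form a
subgroup isomorphic to $\Q$. So Theorem \ref{thm:Q} follows from

\begin{lemma}
The structure $(L,\Q,\lambda)$ is pseudofinite.
\end{lemma}

\begin{proof}
We use a back-and-forth argument of the kind that is standard for structures
with a small distinguished subset (cf. \cite{CZ}). First observe:

\medskip

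$(\ast)$ \emph{Given non-zero integers $c_{1},\ldots,c_{m}$ with $m\geq1$, and
$r\in\Q$, there is a finite set $E\subseteq A^{\ast}$ such that
$\sum c_{i}\lambda(x_{i})\neq r$ whenever $x_{1},\ldots,x_{m}$ are distinct
words outside $E$.}

\medskip

\noindent Indeed, if all the $x_{i}$ come late enough in the enumeration, the
sum is arbitrarily small, and it is non-zero because the earliest word gives a
dominant term.

For each $s$ choose a prime $q_{s}>|L_{s}|^{s}$ that divides no denominator of
a number in $\lambda(L_{s})$, and no numerator of a non-zero number of the form
$\sum_{x\in L_{s}}c_{x}\lambda(x)$ with integers $|c_{x}|\leq s$. Let
$\lambda_{s}:L_{s}\rightarrow\Z/q_{s}\Z$ be the reduction of $\lambda$. Using a
non-principal ultrafilter on $\N$, let $\mathcal{M}$ be the ultrapower of
$(L,\Q,\lambda)$ and let $\mathcal{M}^{\prime}$ be the ultraproduct of the
finite structures $(L_{s},\Z/q_{s}\Z,\lambda_{s})$. Both are
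$\aleph_{1}$-saturated. We claim that each of them, written as $(K,H,\mu)$, has
the following properties.

\begin{enumerate}
\item $K$ is an elementary extension of $L$.

\item $H$ is a $\Q$-vector space containing a copy of $\Q$, and $\mu$ agrees
with $\lambda$ on $L$.

\item The family $(\mu(x))_{x\in K\smallsetminus L}$ is linearly independent
modulo this copy of $\Q$.

\item The span $V$ of $\mu(K)$ has infinite codimension in $H$.
\end{enumerate}

For $\mathcal{M}$, (1) and (2) are clear and (3) follows from $(\ast)$. The
elements of $V$ are bounded by standard integers, so the positive powers of an
infinite integer are independent modulo $V$; this gives (4).

For $\mathcal{M}^{\prime}$, (1) follows from (\ref{limit}), and (2) holds
because $q_{s}\rightarrow\infty$. The presence of any given word in a language
is expressed by a formula with parameters $a,b$, so by (\ref{limit}) a word
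outside $L$ lies outside $L_{s}$ for all large $s$. Hence a sequence
representing an element of $K\smallsetminus L$ avoids any given finite set $E$
almost everywhere. Now (3) follows from $(\ast)$ and the choice of $q_{s}$,
since the copy of $\Q$ is spanned by $\mu(a)$.

To prove (4) for $\mathcal{M}^{\prime}$, let $h_{1},\ldots,h_{l}\in H$ and
consider the conditions on $z\in H$ of the form
\[
\forall x_{1}\ldots x_{m}\quad cz\neq\sum_{i=1}^{m}c_{i}\mu(x_{i})
+\sum_{j=1}^{l}d_{j}h_{j},
\]
with integer coefficients and $c\neq0$. In the $s$th factor, for large $s$, any
given finite set of these conditions excludes at most $C|L_{s}|^{C}$ values of
$z$, where $C$ is independent of $s$. This is eventually less than $q_{s}$. By
saturation some $z$ satisfies all the conditions, and (4) follows.

Now write $\mathcal{M}=(K,H,\mu)$ and
$\mathcal{M}^{\prime}=(K^{\prime},H^{\prime},\mu^{\prime})$, with spans $V$ and
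$V^{\prime}$. Take finite tuples $\mathbf{x}$, $\mathbf{x}^{\prime}$ of
distinct elements of $K\smallsetminus L$, $K^{\prime}\smallsetminus L$ that
have the same type over $L$ in the structures $K$, $K^{\prime}$. Take also
finite tuples $\mathbf{h}$, $\mathbf{h}^{\prime}$ of equal length in $H$,
$H^{\prime}$ that are linearly independent modulo $V$, $V^{\prime}$. By (2) and
(3), the assignment
\[
\mathbf{x}\mapsto\mathbf{x}^{\prime},\qquad
\mu(\mathbf{x})\mapsto\mu^{\prime}(\mathbf{x}^{\prime}),\qquad
\mathbf{h}\mapsto\mathbf{h}^{\prime},
\]
together with the identity on $L$ and on $\Q$, extends linearly to an
isomorphism between substructures.

These isomorphisms form a non-empty back-and-forth system. A new element of $K$
can be added to $\mathbf{x}$, by (1) and saturation. An element of
$V+\operatorname{span}(\mathbf{h})$ is brought into the domain by adding
finitely many elements of $K$. Any other element of $H$ can be added to
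$\mathbf{h}$, by (4). The same holds with the two structures interchanged.
Therefore $\mathcal{M}\equiv\mathcal{M}^{\prime}$, as required.
\end{proof}

\section{Finiteness and growth\label{sec:fin}}

The two cases of Theorem \ref{thm:fin} rest on the same lemma.

\begin{lemma}\label{periodic}
Let $S$ be a finitely generated pseudofinite semigroup. Suppose that

\emph{(a)} $S$ lies in the multiplicative semigroup of a unital ring in which
every nilpotent element $x$ satisfies $x^{c}=0$, for a fixed $c\geq1$;

\emph{(b)} there are a field $k$ and a homomorphism
$\rho:S\rightarrow\mathrm{M}_{n}(k)$ that is injective on each subgroup of $S$.

\noindent Then $S$ is periodic.
\end{lemma}

\begin{proof}
Consider the sentence
\begin{equation}
\forall e\,\forall x\quad(e^{2}=e\ \wedge\ ex=xe\ \wedge\ x^{2c}e=x^{2c})
\longrightarrow x^{c}e=x^{c}.\label{index}
\end{equation}
It holds in $S$, by (a) applied to the element $x(1-e)$. Suppose that it holds
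in a finite semigroup. Let $u$ be an element of that semigroup and let $e$ be
its idempotent power. Then $u^{2^{j}c}e=u^{2^{j}c}$ for large $j$, and repeated
use of (\ref{index}) gives $u^{c}e=u^{c}$. So $u^{c}$ lies in a subgroup. Lying
in a subgroup is a first-order property, and as $S$ is pseudofinite it follows
that $u^{c}$ lies in a subgroup for every $u\in S$.

It therefore suffices to show that each element $g$ of a maximal subgroup $H$
of $S$ has finite order. The entries of the matrices in $\rho(S)$ lie in a
finitely generated subring $B$ of $k$, and we may assume that $k$ is its field
of fractions. The ring $B$ is residually finite, so by (b) the group $H$ is
residually finite. Only finitely many roots of unity have degree at most $n$
over the finitely generated field $k$, and a unipotent matrix of finite order
is trivial or has order dividing $p^{n}$, where $p=\mathrm{char}(k)$. Hence
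there exists $t\geq1$ such that $x^{t}=1$ for every element $x$ of finite order
in $H$.

The double centralizer $C=\mathrm{C}_{H}\mathrm{C}_{H}(g)$ is an abelian group
that contains $g$ and is definable in $S$ with parameters. So
$C^{t}=\{x^{t}\mid x\in C\}$ is a definable torsion-free abelian group. We now
argue as Sabbagh does for abelian groups. For each $m\geq1$ the definable map
$x\mapsto x^{m}$ from $C^{t}$ to itself is injective, hence onto. Thus $C^{t}$
is a divisible subgroup of a residually finite group. So $C^{t}=1$, and
$g^{t}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
(i) The lemma applies with $c=n$, the size of the matrices, and $\rho$ the
inclusion. So $S$ is periodic, and it is finite by (A3).

(ii) The algebra $R$ obtained by adjoining an identity to $\Q[S]$ is finitely
generated and satisfies a polynomial identity. By (A4) there is a homomorphism
$\rho:R\rightarrow\mathrm{M}_{n}(k)$ whose kernel $N$ satisfies $N^{d}=0$ for
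some $d$. So (a) holds with $c=nd$. Let $g$ lie in a subgroup of $S$ with
identity $e$, and suppose that $\rho(g)=\rho(e)$. Then $g-e$ is a nilpotent
element of the rational group algebra of the cyclic group $\langle g\rangle$.
This algebra is reduced, so $g=e$, and (b) holds. Thus $S$ is periodic. By the
second part of (A4), $R$ is finite-dimensional, so $S$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The Gelfand--Kirillov dimension of $S$ is that of the algebra $\Q[S]$. If it is
less than $2$ then $\Q[S]$ satisfies a polynomial identity, by (A5). So the
first assertion follows from Theorem \ref{thm:fin}(ii).

Given $f$, choose $J=\{j_{1}<j_{2}<\ldots\}$ with infinite complement and with
$f(3^{j_{h}})\geq2^{h}$ for every $h$, and use this set in \S \ref{sec:semi}.
Let $\ell\geq1$, put $j=\lceil\log_{3}\ell\rceil$, and let $h$ be the number of
elements of $J$ less than $j$. If $h\geq1$ then $3^{j_{h}}<\ell$, so in any
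case $2^{h}\leq f(\ell)$. By Lemma \ref{toeplitz}(iii), the number of words of
length $\ell$ in $\Lambda_{\varnothing}^{J,\xi}$ is at most
\[
2^{h}\cdot2\cdot3^{j}\leq6\ell f(\ell).
\]
Summing over $\ell\leq n$ and allowing for the zero gives
$\gamma_{S(L)}(n)\leq1+6n^{2}f(n)$. If $f$ grows logarithmically, the dimension
of $S(L)$ is therefore exactly $2$.
\end{proof}

\section{Appendix}

The following known results are used above.

\medskip

\textbf{(A1)} (Ehrenfeucht, Fra\"{\i}ss\'{e}; see \cite{EF}, Chapter 2.) Fix a
finite relational signature and integers $k,m\geq0$. Two $m$-tuples, in two
structures, satisfy the same formulae of quantifier rank at most $k$ if and
only if the second player wins the $k$-round game that starts from these
tuples. One can compute a finite list of formulae such that each class of this
equivalence relation is defined by a formula on the list. A finite set of
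parameters is handled by including it in the tuples.

\medskip

\textbf{(A2)} (B\"{u}chi, Bruy\`{e}re; see \cite{BHMV}.) For $i\geq1$ let
$V_{3}(i)$ be the largest power of $3$ dividing $i$, and put $V_{3}(0)=1$. The
first-order theory of $(\N,+,V_{3})$ is decidable. For each
$\delta\in\{0,1,2\}$, the relation `$y$ is a power of $3$, and its coefficient
in the ternary expansion of $x$ is $\delta$' is definable in this structure.

\medskip

\textbf{(A3)} (\cite{MZ}.) A finitely generated periodic semigroup of matrices
over a field is finite.

\medskip

\textbf{(A4)} Let $R$ be a finitely generated $\Q$-algebra satisfying a
polynomial identity. Its prime radical is nilpotent \cite{B}, it has finitely
many minimal prime ideals, and each prime quotient embeds in a matrix ring over
a field (see \cite{R}). Consequently there is a homomorphism with nilpotent
kernel from $R$ to $\mathrm{M}_{n}(k)$, for some $n$ and some field $k$.

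If, moreover, all words in some finite generating set of $R$ are algebraic over
$\Q$, then $R$ is finite-dimensional (Shirshov; see \cite{R}).

\medskip

\textbf{(A5)} A finitely generated algebra over a field whose Gelfand--Kirillov
dimension is less than $2$ has dimension at most $1$ (Bergman; see \cite{KL},
Chapter 2), and such an algebra satisfies a polynomial identity \cite{SSW}.

\end{document}
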